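# The Effective Entropy of Nearest Larger Values via a Core Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many bits are needed to record, for every entry of an array of $n$ distinct numbers, the position of the nearest larger entry. When ties are broken to the right, the best published bounds are $1.62309n-O(1)$ and $1.89997n+o(n)$, both due to Hoffmann, Iacono, Nicholson, and Raman. We prove a cubic identity for the relevant generating function and deduce that the number of possible answer tables is asymptotic to $c\mu^nn^{-1/3}$, where $\log_2\mu=1.636\ldots$. We also find exact equations for their two other tiebreaking rules and for the version in which either of two tied answers is acceptable. In all four cases, we give an encoding that answers queries in constant time and is optimal up to $o(n)$ bits.

**Keywords:** nearest larger value; effective entropy; Cartesian tree; generating function; succinct data structure.

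## 1 Introduction

### 1.1 Background

Throughout, an *array* is a sequence $A[1],\ldots,A[n]$ of distinct numbers, and logarithms have base $2$. Let
$$d(i)=\min\{|i-j|:A[j]>A[i]\},$$
with $d(i)=\infty$ at the largest entry. A *nearest larger value query* at $i$ asks for a position $j$ attaining this minimum. At the largest entry, the answer is $\varnothing$. If both $i-d(i)$ and $i+d(i)$ attain the minimum, we need a convention.

**Definition 1.1.** When two positions are tied, the correct answer is

- the one on the right, under *Rule I*;
- the one holding the smaller entry, under *Rule II*;
- the one holding the larger entry, under *Rule III*;
- either one, under *Rule IV*.

A function $f$ *serves* $A$ if $f(i)$ is a correct answer for every $i$. Let $N_n$ be the least size of a family of functions such that every array of length $n$ is served by some member.

Under Rules I–III, $N_n$ is just the number of distinct answer tables. Under every rule, $\lceil\log N_n\rceil$ is the number of bits needed to answer all queries once the array has been discarded. This quantity is called the *effective entropy* [4].

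The directional versions of this problem, which ask for the previous or the next larger entry, are well understood. One such query has effective entropy $2n-\Theta(\log n)$. Jo, Kim, Sadakane, and Satti [7] recently settled all combinations of previous/next and larger/smaller queries.

The nondirectional problem has been more stubborn. The Cartesian tree [10] of an array determines all of the answers, so $2n$ bits suffice. Nicholson and Raman [8] and Hoffmann, Iacono, Nicholson, and Raman [5] showed that one can do better. They considered Rules I–III and obtained the following bounds.

**Theorem 1.1** ([5])**.** *Under Rule I,*
$$1.62309\,n-O(1)\le\log N_n\le 1.89997\,n+o(n),$$
*and the upper bound can be attained with constant query time.*

Their lower bound rests on formulas for computing $N_n$ under Rule I. They also obtained an upper bound of $1.81211n+o(n)$ for a more flexible tiebreaking rule. As far as we are aware, the leading constant has not been determined under any rule. For Rules II and III, the OEIS lists $N_n$ only for $n\le12$ [9].

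### 1.2 Summary of Main Results

Section 2 reduces the problem to counting the answer tables of *framed* arrays, whose two end entries are the largest. If $F_m$ is the number of such tables of length $m$ and $B(x)=\sum_{m\ge1}F_mx^m$, then
$$\sum_{n\ge1}N_nx^n=\frac{x}{(1-B(x))^2}.$$

In Section 3, we prove that under Rule I,
$$(1-B(x))^3=1-3x-\sum_{m\ge1}F_m^3x^{3m}.$$
Section 4 gives equations for Rules II and III. Section 5 treats Rule IV, where $N_n$ is the optimum of a covering problem; we solve this problem exactly by exhibiting a cover and a packing of the same size. Each equation determines the numbers $F_m$ in polynomial time. The first values of $N_n$ are below, and the first three rows agree with [9].

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| Rule I | 1 | 2 | 5 | 14 | 40 | 116 | 341 | 1010 | 3009 |
| Rule II | 1 | 2 | 5 | 14 | 42 | 126 | 383 | 1178 | 3640 |
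| Rule III | 1 | 2 | 5 | 12 | 32 | 88 | 248 | 702 | 1998 |
| Rule IV | 1 | 2 | 5 | 12 | 32 | 82 | 218 | 580 | 1564 |

In Section 6, we show that under each rule the effective entropy is $hn+o(n)$, where $h=-\log\rho$ and $\rho$ is the positive solution of $B(\rho)=1$. We attain this bound with constant query time. Under Rule I, we prove the sharper statement
$$\log N_n=hn-\tfrac13\log n+O(1),\qquad 1.636<h<1.637,$$
which closes the gap in Theorem 1.1. Under Rule IV, we prove that $h<1.515$.

### 1.3 General Proof Strategy

As in [5], we begin with the Cartesian tree. The difficulty is that many trees give the same answers. An answer table splits into blocks lying to the left and right of a center, and it remembers nothing about the order in which the blocks were attached, except that some valid order exists.

Instead of counting the valid arrangements of blocks directly, we take an arbitrary arrangement and build outward from the center for as long as possible. The part that gets built is itself valid. The condition that it cannot be enlarged involves only its length and the lengths of nearby blocks. Summing over this length produces our equations.

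## 2 Diagrams and the Core Lemma

A *framed array of length $m$* is an array $A[0],\ldots,A[m]$ whose two end entries exceed all the others. It has *type* $\mathrm L$ if $A[0]<A[m]$ and type $\mathrm R$ otherwise. We query only the interior positions $1,\ldots,m-1$.

The *tree* of a framed array has root $[0,m]$. A node $[p,q]$ with $q-p\ge2$ has children $[p,i]$ and $[i,q]$, where $i$ is the position of the largest entry strictly between $p$ and $q$. Every binary tree of intervals of this form arises from an array of each type.

The closest larger entries on the two sides of $i$ are at $p$ and $q$. Hence, the query at $i$ is tied exactly when the node is *balanced*, meaning that $i-p=q-i$. We say $f$ *fits* a tree if at every such node $f(i)$ is the closer of $p$ and $q$, with either choice allowed at balanced nodes.

For the rest of this section, fix one of Rules I–III. Let $\mathcal F_m^\sigma$ be the set of answer tables of framed arrays of length $m$ and type $\sigma$. The sets $\mathcal F_m^{\mathrm L}$ and $\mathcal F_m^{\mathrm R}$ are equal under Rule I and are mirror images under Rules II and III. Let $F_m$ be their common size, and put
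$$b_m=F_mx^m,\qquad B=\sum_{m\ge1}b_m,\qquad u_m=1-b_1-\cdots-b_m,\qquad u_0=1.$$

**Lemma 2.1.** *We have $\sum_{n\ge1}N_nx^n=x/(1-B)^2$.*

*Proof.* The answer at a left-to-right maximum other than the largest entry is the next left-to-right maximum. The analogous statement holds for right-to-left maxima. Thus, the answer table determines all of these records. Two consecutive records bound a framed array of a prescribed type, and these framed arrays can be chosen independently. A table is therefore a pair of sequences of framed tables, one on each side of the largest entry. ∎

A *diagram* is an integer interval cut into consecutive subintervals. One of them has length $1$ and is called the *center*. The others are the *left blocks* and the *right blocks*. Each block carries a *label*, which is a function from its interior points to the block.

A diagram defines a function $f$ that agrees with the labels and sends the inner endpoint of each block to its outer endpoint. The blocks are the maximal intervals of the form $[\min(i,f(i)),\max(i,f(i))]$. Hence $f$ determines the diagram, and we identify the two.

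A *core* is a union of the center with some of the innermost left blocks and some of the innermost right blocks. It is a diagram in its own right. Its *neighbors* are the two blocks adjacent to it, and we regard a missing neighbor as infinitely long.

A *step* adds to a core $K$ a neighbor of length at most the length $|K|$ of $K$. The step is a *tie* if the two lengths are equal. A *growth order* is a sequence of steps leading from the center to the whole diagram.

For example, under Rule I, the framed array $9,2,5,1,3,4,6,8$ has answers $(2,0,4,5,6,7)$. The center is $[2,3]$. There is one left block, $[0,2]$, and there are four right blocks of length $1$. The left block can be added at any time after the first right block, and this step is a tie only if it comes second.

We call a sequence of steps *legal* if

- every tie is on the right, under Rule I;
- every tie is immediately followed by a step on the same side, under Rule II;
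- every tie is immediately followed by a step on the opposite side, under Rule III.

A diagram is *properly labeled* if, up to translation, its left blocks have labels in the sets $\mathcal F^{\mathrm R}_k$ and its right blocks have labels in the sets $\mathcal F^{\mathrm L}_k$.

**Lemma 2.2.**

(a) *If $f$ fits a tree $T$, then $f$ is a diagram with a growth order whose cores are nodes of $T$, and its labels fit the corresponding subtrees. Conversely, a growth order of a diagram $f$, together with trees that its labels fit, determines a tree that $f$ fits.*

(b) *A function belongs to $\mathcal F_m^\sigma$ if and only if it is a properly labeled diagram of length $m$ with a growth order that is legal once a formal step on side $\sigma$, not counted as a tie, is appended.*

*Proof.* Start at the root of $T$. At a node $[p,q]$ that is split at $i$, suppose first that $f(i)=p$. Set aside $[p,i]$ as a left block and continue in $[i,q]$. If $f(i)=q$, do the opposite. The part set aside is never longer than the part that remains, so reversing this process gives a growth order. Its ties are the balanced nodes that we visited. The construction is reversible, which proves (a).

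Now suppose $T$ comes from an array. The inner endpoint of each block holds a smaller entry than the outer endpoint, which gives the types of the labels. A tie that creates the core $[p,q]$ sends the split point to the endpoint on the side of that step. The smaller of $A[p]$ and $A[q]$ lies on the side of the next step, or on side $\sigma$ if there is no next step. Thus, obeying the tiebreaking rule is the same as legality.

For the converse, realize each label by an array of the appropriate type. Give the inner endpoints of the blocks values that exceed all entries inside the blocks and that increase along the growth order. Finally, give $0$ and $m$ the two largest values, as prescribed by $\sigma$. ∎

A properly labeled diagram is *buildable* if it has a legal growth order. Let $G_m$ be the number of buildable diagrams of length $m$, and let $g_m=G_mx^m$. A core of a diagram $D$ is *terminal* if no nonempty legal sequence of steps in $D$ starts from it.

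**Lemma 2.3** (Core Lemma)**.** *Every properly labeled diagram has exactly one core that is both buildable and terminal.*

*Proof.* The center is buildable, and a concatenation of legal sequences is legal. Therefore, a maximal buildable core is terminal.

Now let $K$ be buildable and terminal, and let $K'$ be buildable. It suffices to show that $K'\subseteq K$. Take a legal growth order of $K'$, delete the steps that add blocks of $K$, and perform the remaining steps starting from $K$. Each remaining block is added to a core containing the core to which it was originally added, so each move is a step.

Suppose one of these steps is a tie. Then the two cores coincide, so the step was originally a tie as well. Moreover, that core contains $K$, so no later step was deleted. Hence the new sequence is legal. Since $K$ is terminal, the sequence is empty, and $K'\subseteq K$. ∎

Sequences of labeled blocks, counted by total length, have generating function $1/(1-B)$. Those whose first block is missing or is longer than $k$ have generating function
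$$1+\frac{B-b_1-\cdots-b_k}{1-B}=\frac{u_k}{1-B}.\tag{1}$$

Whether a core is terminal depends only on its length and on the two sequences of blocks outside it. Write $\Phi_m/(1-B)^2$ for the generating function of the pairs of sequences that make a core of length $m$ terminal. All properly labeled diagrams are counted by $x/(1-B)^2$, so the Core Lemma yields
$$x=\sum_{m\ge1}g_m\Phi_m.\tag{2}$$

## 3 Enumeration Under Rule I

**Theorem 3.1.** *Under Rule I, let $P(x)=3x+\sum_{m\ge1}F_m^3x^{3m}$. Then*
$$(1-B)^3=1-P\qquad\text{and}\qquad\sum_{n\ge1}N_nx^n=x(1-P)^{-2/3}.$$

*Proof.* By Lemma 2.2, we have $g_m=b_m$. A core of length $m$ is terminal if and only if its left neighbor is longer than $m-1$ and its right neighbor is longer than $m$. By (1) and (2),
$$x=\sum_{m\ge1}b_mu_{m-1}u_m.$$
Since $b_m=u_{m-1}-u_m$, we have
$$3b_mu_{m-1}u_m=u_{m-1}^3-u_m^3-b_m^3.$$
Summing over $m$ gives $3x=1-(1-B)^3-\sum_mb_m^3$. The second formula follows from Lemma 2.1. ∎

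The identity determines the coefficients recursively. We find that
$$F_1,\ldots,F_{12}=1,\ 1,\ 2,\ 4,\ 9,\ 22,\ 55,\ 142,\ 378,\ 1015,\ 2768,\ 7662.\tag{3}$$

**Remark 3.1.** Logarithmic differentiation gives the recurrence
$$nN_{n+1}=(3n-1)N_n+\sum_{1\le\ell\le n/3}(n-\ell)F_\ell^3N_{n+1-3\ell}.$$
The value $N_{29}=14225646628664$, which is the last one listed in [9], satisfies it.

## 4 Enumeration Under Rules II and III

A tie doubles the length of a core. Consecutive ties are therefore governed by the series
$$\phi_m=u_m+b_mu_{2m}+b_mb_{2m}u_{4m}+\cdots.$$

**Theorem 4.1.** *Under Rules II and III, we have $g_m=b_m-b_{m/2}^2$, where $b_{m/2}=0$ if $m$ is odd. Furthermore,*
$$x=\sum_{m\ge1}g_m\phi_m^2\quad\text{(Rule II)},\qquad x=\sum_{m\ge1}g_m\bigl(u_m^2+2b_m\phi_{2m}\bigr)\quad\text{(Rule III)}.$$

*Proof.* By Lemma 2.2, every buildable diagram of length $m$ lies in $\mathcal F_m^\sigma$. Any other member has a growth order ending in a tie on a prescribed side $\tau$, which is $\sigma$ under Rule II and the opposite side under Rule III. Removing the last block, which has length $m/2$, leaves a member of $\mathcal F_{m/2}^\tau$.

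Conversely, adding a block of length $m/2$ on side $\tau$ to a member of $\mathcal F_{m/2}^\tau$ gives a member of $\mathcal F_m^\sigma$. The result is not buildable, because this block can only be added last and by a tie. Hence $F_m=G_m+F_{m/2}^2$.

Every nonempty legal sequence of steps begins with $k\ge0$ ties followed by a step that is not a tie, and this initial segment is legal. If the sequence starts from a core of length $m$, then the blocks in this segment have lengths $m,2m,\ldots,2^{k-1}m$ and then a length less than $2^km$. Say a list of blocks *stalls at $m$* if, for some $k\ge0$, its lengths begin $m,2m,\ldots,2^{k-1}m$ and the next block is missing or longer than $2^km$.

Under Rule II, a core of length $m$ is terminal exactly when both of the sequences outside it stall at $m$. By (1), we have $\Phi_m=\phi_m^2$.

Under Rule III, we read the outside blocks from alternating sides. The core is terminal exactly when both the reading that starts on the left and the reading that starts on the right stall at $m$. The case in which both neighbors are longer than $m$ contributes $u_m^2$ to $\Phi_m$.

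Suppose instead that the left neighbor has length $m$. The rest of the reading that starts on the left must then stall at $2m$. This forces the right neighbor to have length at least $2m$, so the other reading stalls automatically. By (1), this case contributes $b_m\phi_{2m}$. Its mirror image is disjoint from it and contributes the same amount. The theorem now follows from (2). ∎

For $m\ge2$, comparing coefficients of $x^m$ in either equation expresses $F_m$ in terms of $F_1,\ldots,F_{m-1}$.

## 5 Enumeration Under Rule IV

Under Rule IV, a function serves a framed array exactly when it fits the tree of that array. Let $F_m$ now be the least size of a family of functions such that every tree on $[0,m]$ is fitted by some member. Define $b_m$, $B$, and $u_m$ as before.

**Theorem 5.1.** *Under Rule IV, we have $\sum_{n\ge1}N_nx^n=x/(1-B)^2$ and*
$$x=\sum_{m\ge1}\frac{b_m}{1+b_m}\,u_{m-1}^2.$$

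We first describe an optimal family. Call a core $K$ *jammed* if neither of its neighbors is shorter than $K$. For a jammed core, let $a$ be the number of consecutive blocks of length $|K|$ immediately to its left. Let $\varepsilon=1$ if the next block beyond these is shorter than $K$, and let $\varepsilon=0$ otherwise. We call $K$ *odd* or *even* according to the parity of $a+\varepsilon$.

An odd core has $a\ge1$, and the whole diagram is always jammed and even. We will use two observations repeatedly.

**(J)** *Every growth order visits each jammed proper core $K$ and leaves it by a tie.* Indeed, the first block added outside $K$ has length at least $|K|$, and it is added to a core contained in $K$.

**(C)** *If $K$ is jammed in $D$ and $K_0\subsetneq K$ is a core, then whether $K_0$ is jammed, and its parity if so, are the same in $D$ as in $K$.* Indeed, the neighbors of $K$ are longer than $K_0$, so they behave like missing blocks.

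Define a diagram to be *canonical* if its labels are canonical and all of its jammed proper cores are odd.

Consider the following *greedy process*, started at the center. Add the left neighbor if it is shorter than the current core. Failing that, add the right neighbor if it is shorter. Failing that, the core is jammed; add the left neighbor if the core is odd, and stop if it is even.

By (J), a diagram with canonical labels is canonical exactly when this process reaches the whole diagram. For canonical $f$, Lemma 2.2(a) turns the greedy growth order into a tree $T_f$, where we recursively use the tree $T_{f_0}$ for each label $f_0$.

We need one more piece of notation. Given a tree with at least two leaves, descend from the root into the longer child until you reach a balanced node. Let $X$ and $Y$ be the left and right children of this node. Call the shorter children passed on the way the *outer blocks*.

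A function fitting the tree has the outer blocks among its blocks. It has one of $X,Y$ as a block and the other as a core. It also has a growth order whose last tie joins $X$ and $Y$.

**Lemma 5.1.** *Every tree is fitted by a canonical diagram.*

*Proof.* We use induction on the length and then on the number of balanced nodes. Length $1$ is trivial.

Suppose an outer block $W$ adjacent to $X$ is shorter than $X$. Form a new tree by joining $W$ to $X$, then joining $Y$, and then joining the remaining outer blocks in their original order. None of these joins is balanced, so the new tree has fewer balanced nodes. Any function that fits the new tree also fits the old one, so we are done. The same argument applies if an outer block adjacent to $Y$ is shorter than $Y$.

Otherwise, whichever of $X$ and $Y$ we choose as a core will be jammed. The two choices have the same $\varepsilon$, and their values of $a$ differ by $1$. Choose the odd one, and call it $K$. By induction, we can fill $X$, $Y$, and the outer blocks with canonical functions that fit their subtrees. The resulting diagram fits the tree. By (J), each of its jammed proper cores is contained in $K$. By (C), all of them are odd. ∎

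**Lemma 5.2.** *If $f$ and $f'$ are canonical and some function $e$ fits both $T_f$ and $T_{f'}$, then $f=f'$.*

*Proof.* We use induction on the length, which we may assume is at least $2$. Let $X$ and $Y$ be as above for $T_f$. The last tie of the greedy process adds the block $X$ to the odd jammed core $Y$ of $f$. Since $Y$ is odd, the block to the left of $X$ is not shorter than $X$.

It follows that whichever of $X,Y$ is a core of $e$ is jammed in $e$. Call this core $K$. By (J), it is the largest jammed proper core of $e$, so it depends only on $e$. Furthermore, $K$ is odd if $K=Y$ and even if $K=X$. Thus, $e$ determines $X$, $Y$, and the outer blocks, and these are the same for $T_f$ and $T_{f'}$.

On each of these intervals, the restriction of $f$ is canonical, and its tree is the corresponding subtree of $T_f$. For $Y$, this follows from (C). The same holds for $f'$. By induction, $f$ and $f'$ agree inside each of these intervals. They also agree at the points separating the intervals, so $f=f'$. ∎

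*Proof of Theorem 5.1.* Lemma 5.1 shows that the canonical diagrams form a cover. Lemma 5.2 shows that every cover needs a different function for each tree $T_f$. Hence $F_m$ is the number of canonical diagrams of length $m$.

A function serving an unframed array determines its records, as in Lemma 2.1. For each choice of record positions, the product of our covers is a cover. The arrays assembled from the trees $T_f$ require pairwise different functions. This proves the first formula.

Now run the greedy process on an arbitrary diagram $D$ with canonical labels. As in (C), the process behaves in the same way inside a jammed core as it does in $D$, until it reaches that core. It therefore stops at $K$ if and only if $K$ is canonical and is an even jammed core of $D$.

Let $|K|=m$. By (1), the possible sequences to the right of $K$ have generating function $u_{m-1}/(1-B)$. On the left, either $a$ is even and the next block is longer than $m$, or $a$ is odd and the next block is shorter than $m$. These sequences have generating function
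$$\frac{u_m+b_m(1-u_{m-1})}{(1-b_m^2)(1-B)}=\frac{u_{m-1}}{(1+b_m)(1-B)},$$
where we used $u_m=u_{m-1}-b_m$. Sum over $K$ and compare with the generating function $x/(1-B)^2$ of all such diagrams $D$. ∎

## 6 Entropy and Optimal Encodings

The doubling observation in the next lemma and the use of table lookup in Theorem 6.3 are standard; see [1, 6] for related arguments about nearest larger values.

Given a window $[s,t]$ in an array, call $i\in[s,t]$ *exceptional* if $[i-d(i),i+d(i)]\not\subseteq[s,t]$. At every other position, the correct answers for the window are the same as those for the whole array.

**Lemma 6.1.** *If $i<j$, then $\min(d(i),d(j))\le j-i$. A window with $w$ positions has at most $2+2\log w$ exceptional positions.*

*Proof.* One of $A[i]$ and $A[j]$ is larger than the other, which proves the first claim. Suppose $i<j$ are both exceptional at the left end, so that $d(i)\ge i-s+1$ and $d(j)\ge j-s+1$. Then $j-i\ge i-s+1$, so $j-s+1\ge2(i-s+1)$. There are thus at most $1+\log w$ such positions. The right end is symmetric. ∎

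**Theorem 6.1.** *Under each of the four rules, the radius of convergence $\rho$ of $B$ is the unique positive solution of $B(\rho)=1$. If $h=-\log\rho$, then*
$$hn-o(n)\le\log N_n\le hn+\log n.$$

*Proof.* There are fewer than $4^m$ trees on $[0,m]$, so $\rho\ge1/4$. We can frame any array of length $n$ by adding two large entries. By Lemma 6.1, a function serving the framed array serves the original one after $O(\log n)$ corrections. Hence $N_n\le F_{n+1}(n+1)^{O(\log n)}$. It follows that $\sum_nN_nx^n=x/(1-B)^2$ converges for $0<x<\rho$. Therefore $B(\rho)\le1$, and in particular $\rho<1$.

Suppose $B(\rho)<1-\delta$ for some $\delta>0$. Fix $\eta\in(0,\delta)$ so small that
$$\sum_{k\ge2}(k+1)\frac{\eta^k}{\delta^{k+2}}\le\frac\eta2.$$
For an integer $M$, put $S=b_1+\cdots+b_M$. Let $E(x)$ be the sum of the terms of degree greater than $M$ in $x/(1-S)^3$. Since $x/(1-B)^3$ converges at $\rho$, we can choose $M$ so that $E(\rho)<\eta/6$. By continuity, there is some $x\in(\rho,1)$ with $S(x)<1-\delta$ and $E(x)<\eta/6$.

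We claim that $\eta_n=\sum_{M<m\le n}F_mx^m$ is at most $\eta$ for all $n\ge M$. Call a block *long* if its length exceeds $M$. Each diagram counted by $\eta_{n+1}$ has a growth order, so none of its blocks is longer than the rest of the diagram. In particular, its blocks have length at most $n$.

The diagrams with exactly $k$ long blocks have total weight at most $(k+1)x\eta_n^k/(1-S)^{k+2}$. When $k\le1$, the center and the short blocks must have total length greater than $M$. If $\eta_n\le\eta$, it follows that
$$\eta_{n+1}\le E(x)(1+2\eta)+\eta/2\le\eta.$$
This proves the claim. But then $B$ converges at $x>\rho$, a contradiction. Hence $B(\rho)=1$.

Finally, let $r_n=[x^n](1-B)^{-1}$. These numbers are positive and satisfy $r_{n+n'}\ge r_nr_{n'}$. Their generating function has radius of convergence $\rho$. By Fekete's lemma, $r_n^{1/n}\to1/\rho$ and $r_n\le\rho^{-n}$. The theorem follows because $N_n=\sum_{i+j=n-1}r_ir_j$. ∎

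Under Rule I, the cubic identity gives much more.

**Theorem 6.2.** *Under Rule I, $\rho$ is the positive solution of $P(\rho)=1$, the number $\theta=\rho P'(\rho)$ is finite, and*
$$N_n\sim\frac{\rho}{\Gamma(2/3)\,\theta^{2/3}}\;\rho^{-n}n^{-1/3}.$$
*Moreover, $0.32155<\rho<0.32173$, so $1.636<h<1.637$.*

*Proof.* Letting $x\uparrow\rho$ in Theorem 3.1 gives $P(\rho)=1$. Thus $\rho\le1/3$, and the numbers $p_j=\rho^j[x^j]P$ form a probability distribution. Let $S_k$ be a sum of $k$ independent variables with this distribution.

The coefficients $c_k$ of $(1-y)^{-2/3}$ satisfy $0<c_k\le1$ and $c_k\sim k^{-1/3}/\Gamma(2/3)$. By Theorem 3.1,
$$\nu_n:=N_{n+1}\rho^n=\sum_{k\ge0}c_k\Pr(S_k=n).\tag{4}$$
The events in this sum are disjoint, so $\nu_n\le1$.

Put $\beta_m=F_m\rho^m$. Differentiating the cubic identity gives $3B'=P'(1-P)^{-2/3}$. Therefore,
$$m\beta_m=\frac13\sum_{j\le m}jp_j\nu_{m-j}\le\rho+\sum_{\ell\le m/3}\ell\beta_\ell^3.$$
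We have $\beta_1=\rho\le1/3$ and $\frac13+\frac1{27}+\frac18\sum_{\ell\ge2}\ell^{-2}<\frac12$. Induction now shows that
$$\beta_m\le\frac1{2m}\quad\text{for all }m.\tag{5}$$
In particular, $p_j=O(j^{-3})$, and the mean $\theta$ is finite.

Since $p_1>0$, the renewal theorem [3, Chapter XIII] gives $\sum_k\Pr(S_k=n)\to1/\theta$. Fix $\gamma\in(0,1)$. If $S_k=n$ for some $k$ with $|k\theta/n-1|>\gamma$, then
$$S_{\lfloor(1-\gamma)n/\theta\rfloor}\ge n\qquad\text{or}\qquad S_{\lceil(1+\gamma)n/\theta\rceil}\le n.$$

Truncate the summands at $n$. This changes either sum with probability $O(1/n)$. Each truncated summand has mean $\theta-O(1/n)$ and variance $O(\log n)$. By Chebyshev's inequality, the two displayed events have probability $O((\log n)/n)$.

For all other $k$, the factor $c_k$ in (4) is $(1+O(\gamma)+o(1))(n/\theta)^{-1/3}/\Gamma(2/3)$. Letting $n\to\infty$ and then $\gamma\to0$, we obtain $\nu_n\sim\theta^{-2/3}n^{-1/3}/\Gamma(2/3)$. This is the stated asymptotic formula.

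For the numerical bounds, let $Q(x)=3x+\sum_{m\le12}F_m^3x^{3m}$. By (5),
$$0\le1-Q(\rho)\le\sum_{m>12}\frac1{8m^3}<\frac1{2304}.$$
Using (3), we find that $Q(0.32155)<0.9995$ and $Q(0.32173)>1$. The bounds follow because $Q$ is increasing. ∎

The freedom allowed by Rule IV saves a linear number of bits over Rule I.

**Corollary 6.1.** *Under Rule IV, we have $h<1.515$.*

*Proof.* By dominated convergence, the equation in Theorem 5.1 holds at $x=\rho$, where $u_m$ decreases to $0$. A family that works for Rule I also works for Rule IV, so $\rho>0.32$. The equation gives $F_1=F_2=1$, so $u_2=1-\rho-\rho^2<2/3$.

For $m\ge3$, put $t=b_m/u_{m-1}\in[0,1]$. Then $b_m\le2t/3$, and
$$\frac{u_{m-1}^3-u_m^3}{3}=b_mu_{m-1}^2\Bigl(1-t+\frac{t^2}3\Bigr)\le b_mu_{m-1}^2\Bigl(1-\frac{2t}3\Bigr)\le\frac{b_mu_{m-1}^2}{1+b_m}.$$
Summing over $m\ge3$ and rearranging, we get
$$\rho^2\Bigl(\frac{2\rho}{1+\rho^2}-\frac{\rho}{1+\rho}\Bigr)\ge\frac{(1-\rho-\rho^2)^3}{3}.$$
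On $[0,0.35]$, the left side is increasing and less than $0.045$, while the right side is decreasing and greater than $0.048$. Hence $\rho>0.35$. ∎

**Theorem 6.3.** *Under each of the four rules, there is an encoding that uses*
$$hn+O\!\left(\frac{n(\log\log n)^2}{\log n}\right)$$
*bits and answers queries in constant time on a word RAM with $\Theta(\log n)$-bit words. Every encoding needs $hn-o(n)$ bits in the worst case.*

*Proof.* The lower bound is part of Theorem 6.1. For the upper bound, let $w=\lfloor(\log n)/4\rfloor$ and $\Delta=\lceil\log^2n\rceil$. Cut the array into windows of $w$ positions, and store the answers in a final incomplete window explicitly.

Keep a table of an optimal family of $N_w$ functions. Since $N_w\le w4^w$, the table occupies $n^{1/2+o(1)}$ bits. For each window, store the index of a function that serves it. By Theorem 6.1, this takes $hw+O(\log w)$ bits.

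For each window, also store a fixed-width list of its exceptional positions. For such a position $i$, record its offset in the window. If $d(i)\le\Delta$, record the displacement to a correct answer; otherwise, record a flag. By Lemma 6.1, the list takes $O((\log\log n)^2)$ bits. It can be searched in constant time with a further table of size $n^{o(1)}$.

By Lemma 6.1 again, any two flagged positions are more than $\Delta$ apart. Divide the array into runs of $\Delta$ positions, and store the answer for the at most one flagged position in each run. This takes $O(n/\log n)$ bits.

A query searches the list of its window. It then reads its answer from that list, from its run, or from the table of functions. The total space is as claimed. ∎

## 7 Further Directions

Under Rules II, III, and IV, Theorem 6.1 characterizes $h$ exactly, but we have not proved an analogue of Theorem 6.2. Truncating the equations suggests that $h$ is about $1.69$, $1.56$, and $1.49$, respectively. Apart from Corollary 6.1, we claim no error bounds for these estimates.

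We expect the factor $n^{-1/3}$ to appear under these rules as well. Their equations can also be written as $(1-B)^3=1-P$, but the resulting series $P$ are not visibly nonnegative, so our renewal argument does not apply directly.

Theorem 3.1 says that $3x+3B^2=3B+B^3-\sum_mb_m^3$, and it would be pleasant to have a bijective explanation of this identity. One could also ask for the effective entropy when entries may repeat, or when the array is two-dimensional as in [6]. Finally, it is natural to try to reduce the redundancy in Theorem 6.3 to $n/\log^kn$ for every fixed $k$, as is possible for range minimum queries [2].
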